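\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\spr}{spr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{questi}[thmi]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[]{Filling volumes, simplicial volumes of mapping tori and topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertolotti and Frigerio proved that the filling volume of a homeomorphism of a closed oriented manifold is the simplicial volume of its mapping torus. We extend this formula from homeomorphisms to self-homotopy equivalences, and from cyclic to amenable coverings.

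We then answer in the negative their question whether, on a fixed manifold, the filling volume is bounded by a multiple of the topological entropy. In every dimension $n\geq 4$ there is a self-homotopy equivalence with zero entropy and positive filling volume, and this range of dimensions is optimal. For $n=8$ and every $n\geq 10$, a single closed $n$-manifold carries diffeomorphisms of bounded entropy whose mapping tori have unbounded simplicial volume.
\end{abstract}

\maketitle

\section{Introduction}
The filling volume measures how fast the iterates of a map move a fundamental cycle away from itself. In this paper we compute it for arbitrary mapping classes, and we compare it with the topological entropy.

Manifolds are connected and oriented. We denote by $\|\cdot\|_1$ the $\ell^1$-norm on real singular chains and by $\|\cdot\|$ the induced seminorm on homology, so that the simplicial volume $\|M\|$ of a closed manifold $M$ is the seminorm of its fundamental class \cite{Gromov}. The \emph{filling norm} of a boundary $b$ is
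\[
\|b\|_\fil=\inf\{\|w\|_1 \mid \partial w=b\}\ .
\]
Let $\mcg(M)$ be the group of orientation preserving self-homotopy equivalences of $M$, up to homotopy. Bertolotti and Frigerio \cite{BF} defined the \emph{filling volume} of $[f]\in\mcg(M)$ as
\[
\FV(f)=\lim_{m\to\infty}\frac{\|f^m_*(z)-z\|_\fil}{m}\ ,
\]
where $z$ is any real fundamental cycle of $M$. Their main result \cite[Theorem 5]{BF} is the equality $\FV(f)=\|M\rtimes_f S^1\|$ for \emph{homeomorphisms} $f$, where
\[
M\rtimes_f S^1=(M\times[0,1])\,/\,(x,0)\sim(f(x),1)\ .
\]
A version with integral coefficients, again for homeomorphisms, appears in \cite[Theorem 3]{BF2}.

\subsection*{Filling norms and amenable coverings}
Recall that a countable group $G$ is amenable if it has a \emph{F\o lner sequence}, i.e.~non-empty finite subsets $F_i$ with $|F_ig\,\triangle\, F_i|/|F_i|\to0$ for every $g\in G$. If $G$ acts on a space, $c$ is a chain and $F\subseteq G$ is finite, we write $Fc=\sum_{g\in F}g_*(c)$.

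\begin{thmi}\label{amenable:thm}
Let $p\colon\widehat E\to E$ be a regular covering whose deck group is countable and amenable, with F\o lner sequence $(F_i)$. Let $\widehat z$ be a $d$-chain in $\widehat E$ such that $p_*(\widehat z)$ is a cycle, and let $\alpha\in H_d(E;\mathbb R)$ be its class. Then
\[
\lim_{i\to\infty}\frac{\|\partial(F_i\widehat z)\|_\fil}{|F_i|}
=\inf\bigl\{\|\alpha+p_*(\beta)\| \bigm| \beta\in H_d(\widehat E;\mathbb R)\bigr\}\ .
\]
\end{thmi}

The proof is a short averaging argument, of a kind familiar in the study of simplicial volume (see e.g.~\cite{Gromov,FL}). It shows that, over a torus of any dimension, the simplicial volume of a bundle is an asymptotic filling norm in one fibre. More generally:

\begin{cori}\label{bundle:cor}
Let $M\to E\to B$ be a fibre bundle of closed manifolds, where $B$ is aspherical, $\dim B\geq1$, and $\pi_1(B)$ has a F\o lner sequence $(F_i)$. Let $\widehat E$ be the pull-back of $E$ to the universal covering of $B$, let $r\colon\widehat E\to M$ be a homotopy equivalence, and let $\widehat z$ be a lift of a fundamental cycle of $E$. Then
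\[
\|E\|=\lim_{i\to\infty}\frac{\|r_*(\partial(F_i\widehat z))\|_\fil}{|F_i|}\ .
\]
\end{cori}

Amenability is needed here (Remark~\ref{nonamenable:rem}). If $f$ is just an orientation preserving self-homotopy equivalence, then $M\rtimes_fS^1$ need not be a manifold. It still has a fundamental class, whose seminorm we denote by $\|M\rtimes_fS^1\|$. Theorem~\ref{amenable:thm} determines $\FV$ on its whole domain:

\begin{thmi}\label{main:thm}
For every orientation preserving self-homotopy equivalence $f$ of a closed manifold $M$,
\[
\FV(f)=\|M\rtimes_fS^1\|\ .
\]
\end{thmi}

\subsection*{The filling volume and the topological entropy}
For $\varphi\in\mcg(M)$, let $\ent(\varphi)$ be the infimum of the topological entropies $\htop(f)$ of the maps $f\in\varphi$. On a hyperbolic surface, $\FV$ is at most a constant times $\ent$ (see \cite{KM} and \cite[Corollary 10]{BF}). This motivated the following:

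\begin{questi}[{\cite[Question 11]{BF}}]\label{entropy:quest}
Given a closed manifold $M$, is there $C=C(M)$ such that $\FV\leq C\cdot\ent$ on $\mcg(M)$?
\end{questi}

The examples of Kastenholz and Reinhold \cite{KR} show that $C$ cannot be taken proportional to $\|M\|$. On the positive side, Bertolotti and Had\v{z}iosmanovi\'c \cite{BH} proved the analogous bound for the integral filling volume on tori. As far as we know, Question~\ref{entropy:quest} itself has remained open. We show that the filling volume may be positive even when the entropy vanishes.

Say that a map is \emph{eventually stationary} if every orbit reaches a fixed point after finitely many steps. Every recurrent point of such a map is fixed. On a compact metric space its topological entropy is therefore zero, by Poincar\'e recurrence and the variational principle.

\begin{thmi}\label{zero:thm}
Let $n\geq4$, and let $N$ be a closed aspherical smooth manifold of dimension $n+1$. There exist a closed smooth $n$-manifold $M$ with $\pi_1(M)\cong\pi_1(N)$, an integer $d\geq1$, and an eventually stationary, orientation preserving self-homotopy equivalence $f$ of $M$ such that
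\[
\FV(f)=d\cdot\|N\|\ .
\]
In particular, if $N$ is hyperbolic, then $\htop(f)=0$ and $\FV(f)>0$.
\end{thmi}

In dimension at most $3$, the filling volume vanishes except on hyperbolic surfaces \cite{BF}, where the bound recalled above holds. (Non-invertible representatives do not lower the entropy of a surface mapping class, by \cite{Bowen}.) Hence:

\begin{cori}
Question~\ref{entropy:quest} has a positive answer for all closed $n$-manifolds if and only if $n\leq3$.
\end{cori}

As in \cite{KR}, our maps act trivially on the fundamental group, and their volume comes from a class in $H_{n+1}(\pi_1(M))$. The new point is that such a class can be produced by a single generalized Dehn twist along a hypersurface.

\subsection*{The case of diffeomorphisms}
The maps of Theorem~\ref{zero:thm} are not homeomorphisms, so one might hope to save the inequality by allowing only invertible representatives. This fails too, and no increasing function of the entropy bounds the volume.

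\begin{thmi}\label{diffeo:thm}
Let $n=8$ or $n\geq10$. There exist a closed smooth $n$-manifold $M$ and orientation preserving $C^\infty$ diffeomorphisms $f_j$ of $M$, $j\in\mathbb N$, such that
\[
\sup_j\htop(f_j)<\infty\, ,\qquad \lim_{j\to\infty}\|M\rtimes_{f_j}S^1\|=\infty\ .
\]
\end{thmi}

To prove this, we consider the surgery obstruction to deforming a power of our twist into a diffeomorphism. For a suitable $N$, infinitely many of these obstructions are represented by isometries of one hyperbolic form that are all conjugate \emph{as linear maps}. The volume depends on the class of the isometry in the surgery group, while the method of Smale, Shub and Sullivan \cite{SS} bounds the entropy in terms of its linear conjugacy class.

We have not settled Question~\ref{entropy:quest} for homeomorphisms in dimensions $4,5,6,7$ and $9$. Nor do we know whether a homeomorphism with zero entropy can have positive filling volume.

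\subsection*{Plan of the paper}
Section~\ref{amenable:sec} contains the proofs of Theorem~\ref{amenable:thm}, Corollary~\ref{bundle:cor} and Theorem~\ref{main:thm}. In Section~\ref{twist:sec} we define twists along hypersurfaces, compute their filling volume and give a criterion for their existence. Theorem~\ref{zero:thm} is proved in Section~\ref{zero:sec}, and Theorem~\ref{diffeo:thm} in Section~\ref{diffeo:sec}.

\section{Filling norms in amenable coverings}\label{amenable:sec}
In this section chains are singular and have real coefficients.

\begin{proof}[Proof of Theorem~\ref{amenable:thm}]
The kernel of $p_*$ on chains is spanned by the elements $g\sigma-\sigma$, where $g$ is a deck transformation and $\sigma$ is a simplex. Since $\|F(g\sigma-\sigma)\|_1\leq|Fg\,\triangle\, F|$, we have
\begin{equation}\label{folner:eq}
p_*(y)=0\quad\Longrightarrow\quad \|F_iy\|_1/|F_i|\to0\ .
\end{equation}

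Suppose that $\partial w=\partial(F_i\widehat z)$, and let $\beta$ be the class of the cycle $(w-F_i\widehat z)/|F_i|$. Then $p_*(w)/|F_i|$ represents $\alpha+p_*(\beta)$. Thus every term of the sequence in the statement is at least the infimum on the right-hand side.

Conversely, let $b$ be a cycle in $\widehat E$ and let $z'$ represent $\alpha+p_*[b]$. Write $z'=p_*(\widehat z+b)+\partial e$. Choose lifts $\widehat z'$ of $z'$ and $\widehat e$ of $e$, with $\|\widehat z'\|_1=\|z'\|_1$, and set
\[
y=\widehat z+b+\partial\widehat e-\widehat z'\ .
\]
Then $p_*(y)=0$ and $\partial\widehat z=\partial(\widehat z'+y)$, whence
\[
\|\partial(F_i\widehat z)\|_\fil\leq|F_i|\cdot\|z'\|_1+\|F_iy\|_1\ .
\]
By \eqref{folner:eq}, the upper limit of the sequence is at most $\|z'\|_1$. We conclude by taking the infimum over $b$ and $z'$.
\end{proof}

If $u,v$ are homotopic maps and $b$ is a $j$-cycle, the prism operator gives
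\begin{equation}\label{prism:eq}
\|u_*(b)-v_*(b)\|_\fil\leq(j+1)\|b\|_1\ .
\end{equation}
Consequently, if $r$ is a homotopy equivalence and $b$ is a $j$-boundary,
\begin{equation}\label{equiv:eq}
\|r_*(b)\|_\fil\leq\|b\|_\fil\leq\|r_*(b)\|_\fil+(j+1)\|b\|_1\ .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{bundle:cor}]
Since $\widehat E\simeq M$ has no homology in degree $\dim E$, the limit in Theorem~\ref{amenable:thm} equals $\|E\|$. By \eqref{folner:eq} we have $\|F_i\partial\widehat z\|_1/|F_i|\to0$, so \eqref{equiv:eq} shows that applying $r_*$ does not change this limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $n=\dim M$, let $p\colon\widehat E\to E=M\rtimes_fS^1$ be the infinite cyclic covering, and let $i_0\colon M\to\widehat E$ be a lift of the inclusion of $M\times\{1\}$. For a suitable generator $t$ of the deck group, the maps $i_m=t^m\circ i_0$ satisfy $i_{m+1}\simeq i_m\circ f$. The space $\widehat E$ is a bi-infinite telescope of homotopy equivalences, so $i_0$ has a homotopy inverse $r$, and $r\circ i_m\simeq f^m$ for $m\geq 0$.

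In particular $H_{n+1}(\widehat E)=0$, and the Wang sequence identifies $H_{n+1}(E)$ with $H_n(M)$. This defines the fundamental class of $E$. Explicitly, it is represented by $p_*(\widehat z)$, where $\partial\widehat z=(i_1)_*(z)-(i_0)_*(z)$ and $z$ is a fundamental cycle of $M$. Theorem~\ref{amenable:thm}, with $F_m=\{1,t,\dots,t^{m-1}\}$, gives
\[
\|E\|=\lim_{m\to\infty}\frac{\|(i_m)_*(z)-(i_0)_*(z)\|_\fil}{m}\ .
\]
By \eqref{prism:eq} and \eqref{equiv:eq}, the numerator differs from $\|f^m_*(z)-z\|_\fil$ by a bounded amount.
\end{proof}

\begin{rem}\label{nonamenable:rem}
Let $\widehat E\to E$ be a regular covering of a closed $d$-manifold with non-amenable deck group $G$, and let $\widehat z$ lift a fundamental cycle. Then $H^d(E;\ell^\infty G)\cong H_0(G;\ell^\infty G)=0$ by \cite{BW}. Hence the lift of a cocycle dual to $[E]$ has a primitive $\eta$ which is bounded on each $G$-orbit of simplices. For every finite $F\subseteq G$ we get
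\[
|F|=\eta(\partial(F\widehat z))\leq C\|\partial(F\widehat z)\|_1\leq C(d+1)\|\partial(F\widehat z)\|_\fil\ ,
\]
with $C$ independent of $F$. So, if $\pi_1(B)$ is not amenable, the formula of Corollary~\ref{bundle:cor} fails for $E=B\times S^1$ and every sequence of finite sets.
\end{rem}

\section{Twists along hypersurfaces}\label{twist:sec}
In this section and the next one, $n$ and $N$ are as in Theorem~\ref{zero:thm}. We set
\[
\Gamma=\pi_1(N)\, ,\qquad\Lambda=\Z\Gamma\, ,\qquad k=\lceil n/2\rceil\ ,
\]
and we denote by $X$ the $k$-skeleton of a triangulation of $N$. Note that $2\leq k\leq n-2$.

From now on, if $Y$ is a complex with fundamental group $\Gamma$, then $C_*(Y)$ is the integral cellular chain complex of its universal covering $\widetilde Y$. For $\Lambda$-modules $A,A'$ we write $A\otimes_\Gamma A'$ for the coinvariants of the diagonal action on $A\otimes_\Z A'$. We use the Koszul sign rule, and $T$ is the flip $T(a\otimes b)=(-1)^{|a||b|}b\otimes a$.

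Let $S$ be a closed triangulated $(n-1)$-manifold, and let $S^1=\mathbb R/\Z$. A \emph{loop} at a map $i\colon S\to Y$ is a map $h\colon S\times S^1\to Y$ such that $h(\cdot,0)=i$ and $h$ is null-homotopic on the circles $\{x\}\times S^1$. Up to homotopy relative to $S\times\{0\}$, loops at $i$ form a group $\cL(Y)$ under concatenation.

Since $N$ is aspherical, a loop $h$ in $X$ extends to a map $S\times D^2\to N$, uniquely up to homotopy relative to the boundary. The image of the fundamental class of $S\times D^2$ is an integer
\[
\deg(h)\in H_{n+1}(N,X;\Z)=H_{n+1}(N;\Z)=\Z\ ,
\]
which depends only on the free homotopy class of $h$ in $X$.

Suppose now that $S\times[0,1]$ is embedded in an $n$-manifold $M$, and that $h$ is a loop in $M$ at the inclusion of $S\times\{0\}$. The \emph{twist} $f_h\colon M\to M$ is the identity outside $S\times[0,1]$, and
\[
f_h(x,t)=\begin{cases}h(x,2t)&0\leq t\leq1/2\, ,\\ (x,2t-1)&1/2\leq t\leq1\, .\end{cases}
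\]

\begin{lemma}\label{twist:lemma}
Assume that $M$ is closed, that $c\colon M\to X$ is an isomorphism on fundamental groups, and that $f_h$ is an orientation preserving homotopy equivalence. Then $\FV(f_h)=|\deg(c\circ h)|\cdot\|N\|$.
\end{lemma}
\begin{proof}
The extension of $c\circ h$ to $S\times D^2$, followed by a reparametrization taking place in $X$, is a homotopy in $N$ from $c\circ f_h$ to $c$. It defines a map $M\rtimes_{f_h}S^1\to N$. Computing in $H_{n+1}(N,X)$, we see that this map sends the fundamental class to $\pm\deg(c\circ h)[N]$. On fundamental groups it is onto with cyclic kernel, so it preserves seminorms by Gromov's mapping theorem \cite{Gromov}. Now apply Theorem~\ref{main:thm}.
\end{proof}

Let $P_jY$ be the $j$-th Postnikov stage of $Y$. For $j\geq2$, obstruction theory on $(S\times S^1,S\times\{0\})$ gives an exact sequence
\begin{equation}\label{obstruction:eq}
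H^{j-1}(S;\pi_jY)\longrightarrow\cL(P_jY)\longrightarrow\cL(P_{j-1}Y)\xrightarrow{\ o_j\ }H^j(S;\pi_jY)\ ,
\end{equation}
with coefficients twisted by $i$. The map $o_j$ is a homomorphism, because obstruction cocycles add under concatenation.

A loop $h$ in $Y$ has \emph{type} $\phi\in H^{k-1}(S;\pi_kY)$ if $h$ and $\phi$ have the same image in $\cL(P_kY)$. This means that, after a homotopy, $h$ is the constant loop over the $(k-2)$-skeleton of $S$, and its difference from the constant loop over the $(k-1)$-cells is a cocycle representing $\phi$. Types are natural in $Y$.

The exact sequence
\[
0\to\pi_kX\to C_k(N)\to\dots\to C_0(N)\to\Z\to0
\]
gives an isomorphism $H_{n+1}(N;\Z)\cong H_{n-k}(N;\pi_kX)$ by dimension shifting. Up to sign it is the cap product with the class $\kappa$ of the cocycle $\partial\colon C_{k+1}(N)\to\pi_kX$. Therefore
\begin{equation}\label{cyclic:eq}
H_{n-k}(N;\pi_kX)\ \text{is infinite cyclic, generated by}\ \kappa\cap[N]\ .
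\end{equation}

\begin{lemma}\label{degree:lemma}
Let $h$ be a loop of type $\phi$ at $i\colon S\to X$. If $i_*(\phi\cap[S])$ is non-zero in $H_{n-k}(N;\pi_kX)$, then $\deg(h)\neq0$.
\end{lemma}
\begin{proof}
Regard $\kappa$ as a class in $H^{k+1}(N,X;\pi_kX)$. We may choose the extension $H\colon S\times D^2\to N$ of $h$ to be cellular, and independent of the second coordinate over the $(k-2)$-skeleton of $S$. Then $H^*(\kappa)$ is, up to sign, the cross product of $\phi$ with the generator of $H^2(D^2,S^1)$. By naturality of cap products, $\deg(h)\cdot\kappa\cap[N]=\pm i_*(\phi\cap[S])$.
\end{proof}

We can now state our existence criterion.

\begin{prop}\label{loop:prop}
Let $Y$ be a finite $k$-dimensional complex with fundamental group $\Gamma$, let $i\colon S\to Y$ be onto on fundamental groups, and let $\phi\in H^{k-1}(S;\pi_kY)$. Assume one of the following:
\begin{enumerate}
\item $n=2k-1$, and $H_j(\widetilde Y;\Q)=0$ for $0<j<k$;
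\item $n=2k$, the space $\widetilde Y$ is $(k-1)$-connected, and the element
\[
\zeta=i_*(\phi\cap[S])\in H_k(Y;\pi_kY)\subseteq C_k(Y)\otimes_\Gamma C_k(Y)
\]
satisfies $T\zeta=-\zeta$.
\end{enumerate}
Then some positive multiple of $\phi$ is the type of a loop at $i$.
\end{prop}
\begin{proof}
By the rational Hurewicz theorem, $\pi_jY$ is a torsion group for $k<j\leq2k-2$. Since $S$ has finitely many cells, so is $H^j(S;\pi_jY)$. By \eqref{obstruction:eq}, after replacing $\phi$ with a multiple we find a loop $h$ of type $\phi$ in $P=P_{2k-2}Y$. We build $P$ from $Y$ by attaching cells of dimension at least $2k$. In case (1) we have $\dim(S\times S^1)=2k-1$, so $h$ can be pushed into $Y$ and we are done.

In case (2), write $\pi=\pi_kY$ and $C_*=C_*(Y)$. There is one more obstruction, $o_{2k-1}(h)$. By Poincar\'e duality and the relative Hurewicz theorem, it is the image of the fundamental class of $S\times S^1$ in
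\[
\pi_{2k}(P,Y)_\Gamma=H_{2k}(\widetilde P,\widetilde Y)_\Gamma=H_{2k}(P,Y)\ .
\]
As $\dim Y<2k-1$, these groups equal $H_{2k}(\widetilde P)_\Gamma=H_{2k}(P)$. It suffices to prove that $h_*[S\times S^1]$ vanishes in $H_{2k}(P;\Q)$.

Since $P$ has no $(k+1)$-cells, the identity of $C_k$ defines a class $\iota\in H^k(P;C_k)$. We claim that
\[
H_{2k}(P)\to C_k\otimes_\Gamma C_k\, ,\qquad y\mapsto\langle\iota\cup\iota,y\rangle
\]
is rationally injective. Indeed, $\widetilde P$ is rationally a $K(\pi,k)$. The coproduct thus identifies $H_{2k}(\widetilde P;\Q)$ with the $T$-invariant part of $\pi\otimes\pi\otimes\Q$, which is a direct summand as a $\Gamma$-module. So it is enough to see that both maps
\[
\pi\otimes_\Gamma\pi\to C_k\otimes_\Gamma\pi\to C_k\otimes_\Gamma C_k
\]
are injective. The second one is, because $C_k$ is free. By dimension shifting, the kernel of the first one is
\[
H_1(\Gamma;\partial C_k\otimes\pi)\cong H_{k+1}(\Gamma;\pi)\cong H_{2k+2}(\Gamma;\Z)\ ,
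\]
which vanishes since $\dim N=2k+1$. This proves the claim.

Now $h^*(\iota)=a+b$, where $a$ is the pull-back of $i^*(\iota)$ to $S\times S^1$, and $b$ is the cross product of $\phi$, viewed with coefficients in $C_k$, with a generator of $H^1(S^1)$. We have $a\cup a=0$ and $b\cup b=0$, while
\[
\langle a\cup b,[S\times S^1]\rangle=\pm\langle\iota,i_*(\phi\cap[S])\rangle=\pm\zeta\ .
\]
By graded commutativity,
$\langle\iota\cup\iota,h_*[S\times S^1]\rangle=\pm(\zeta+T\zeta)=0$, as required.
\end{proof}

\section{Mapping classes with vanishing entropy}\label{zero:sec}
\subsection*{Thickenings}
Let $Y$ be a finite $k$-dimensional complex with fundamental group $\Gamma$. A \emph{thickening} of $Y$ is a compact parallelizable $2k$-manifold $W\simeq Y$ with a handle decomposition modelled on the cells of $Y$. Thickenings exist, since the attaching spheres can be embedded by general position and then framed compatibly with a stable framing. The boundary $\partial W$ is connected, and the pair $(W,\partial W)$ is $(k-1)$-connected.

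Let $C^*$ be the $\Lambda$-dual of $C_*(Y)$, made into a complex of left modules as usual, and let $\cB=C^k/\delta C^{k-1}$. For every module $A$ we have $H_k(W;A)=\mathrm{Hom}_\Lambda(\cB,A)$ and $H^k(W;A)=\cB\otimes_\Gamma A$. The map
\begin{equation}\label{form:eq}
H_k(W;A)\to H_k(W,\partial W;A)\cong H^k(W;A)
\end{equation}
is natural in $A$, so it is given by an element $\lambda(W)\in\cB\otimes_\Gamma\cB$. The intersection number of $x\in H_k(W;A)$ and $y\in H_k(W;A')$ is
\[
x\cdot y=\lambda(W)(x,y)\in A\otimes_\Gamma A'\ ,
\]
and $T\lambda(W)=\lambda(W)$. If $x\cdot y=0$ for all $A'$ and all $y$, then $x$ lies in the kernel of \eqref{form:eq} (take $y=\id_\cB$), so $x$ comes from $H_k(\partial W;A)$.

We modify $\lambda(W)$ by the classical construction of \cite[Theorem 5.8]{Wall}.

\begin{lemma}\label{finger:lemma}
For every $\mu\in C^k\otimes_\Gamma C^k$ there is a thickening $W'$ of $Y$ with $\lambda(W')=\lambda(W)+[\mu+T\mu]$.
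\end{lemma}
\begin{proof}
We may assume that $\mu=\pm e_1^*\otimes\gamma e_2^*$, where $e_1,e_2$ are (possibly equal) $k$-cells and $\gamma\in\Gamma$. Push a finger from the framed attaching sphere of $e_1$ through that of $e_2$, and let $W'$ be the handlebody with the resulting attaching spheres. The trace of this regular homotopy has one double point, whose sign and group element can be prescribed. Thickening the trace gives an immersion $W\to W'$, which is a homotopy equivalence compatible with the cells. In particular $W'$ is parallelizable. The images of two cycles $x,y$ meet at their old intersection points and near the double point, and the latter contributes $(\mu+T\mu)(x,y)$.
\end{proof}

For the rest of the section we fix a thickening $W_0$ of $X$ and a representative $\ell\in C^k\otimes_\Gamma C^k$ of $\lambda(W_0)$.

\subsection*{Even dimensions}
Let $n=2k$.

\begin{lemma}\label{skew:lemma}
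There is $\zeta\in H_k(X;\pi_kX)$ such that $T\zeta=-\zeta$ and the image of $\zeta$ in $H_k(N;\pi_kX)$ is non-zero.
\end{lemma}
\begin{proof}
Let $\Delta\colon C_*(N)\to C_*(N)\otimes C_*(N)$ be an equivariant diagonal approximation. Then $T\Delta$ is another one. Applying $\Delta+T\Delta$ to the fundamental cycle of $N$ we get a $T$-invariant cycle $D=\sum D_{p,q}$ of degree $2k+1$ in $C_*(N)\otimes_\Gamma C_*(N)$. Set
\[
\zeta=(\partial\otimes1)D_{k+1,k}=-(1\otimes\partial)D_{k,k+1}\ .
\]
These two expressions show that $\zeta$ is a cycle in $C_k(X)\otimes_\Gamma\pi_kX$. The second one shows that it represents $\pm2\kappa\cap[N]$, which is non-zero by \eqref{cyclic:eq}. Finally, $T\zeta=(1\otimes\partial)TD_{k+1,k}=(1\otimes\partial)D_{k,k+1}=-\zeta$.
\end{proof}

The next result proves Theorem~\ref{zero:thm} for even $n$, and it will be used again in Section~\ref{diffeo:sec}.

\begin{prop}\label{even:prop}
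There are a thickening $V$ of a $k$-complex with fundamental group $\Gamma$ and an eventually stationary map $u\colon V\to V$ such that:
\begin{enumerate}
\item $u$ is the identity near $\partial V$ and is a homotopy equivalence relative to $\partial V$;
\item $u$ is freely homotopic to the identity;
\item the map $f=u\cup\id$ of the double $DV$ satisfies $\FV(f)=d\cdot\|N\|$ for some integer $d\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Replace each $k$-handle of $W_0$ with two thin parallel copies of it. This gives a thickening $W_1\subseteq W_0$ of the complex $Y$ obtained from $X$ by duplicating the $k$-cells. Let $c\colon Y\to X$ be the folding map. A $k$-cycle of $Y$, with any coefficients, is a pair $(y',y'')$ such that $y'+y''$ is a cycle of $X$. In $W_1$ we have
\[
(x',x'')\cdot(y',y'')=\ell(x'+x'',y'+y'')\ .
\]
Set $\Theta=\ell+T\ell$, and let $V$ be obtained from $W_1$ by Lemma~\ref{finger:lemma}, with $\mu((x',x''),(y',y''))=-\Theta(x',y'')$. If $x$ and $y=y'+y''$ are cycles of $X$, then in $V$
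\[
(x,x)\cdot(y',y'')=2\ell(x,y)-\Theta(x,y'')-\Theta(x,y')=(\ell-T\ell)(x,y)=0\ .
\]
Hence every cycle of the form $(x,x)$ comes from $S=\partial V$.

Apply $x\mapsto(x,x)$ to both tensor factors of the cycle $\zeta$ of Lemma~\ref{skew:lemma}. We get $\widehat\zeta\in H_k(V;\pi_kV)$ with $T\widehat\zeta=-\widehat\zeta$ and $c_*(\widehat\zeta)=4\zeta$. By the above, $\widehat\zeta=i_*(\phi\cap[S])$ for some $\phi\in H^{k-1}(S;\pi_kV)$, where $i\colon S\to V$ is the inclusion. Proposition~\ref{loop:prop}(2) provides a loop $h$ at $i$ whose type is a positive multiple of $\phi$. By \eqref{cyclic:eq} and Lemma~\ref{degree:lemma}, $\deg(c\circ h)\neq0$.

Attach an outer collar $S\times[0,2]$ to $V$ along $S\times\{0\}$, and let $u=f_h$ be the twist supported in $S\times[0,1]$. The orbit of a point of $S\times(0,1)$ reaches $S\times[0,1/2]$ and then lands in $V$, where $u$ is the identity. So $u$ is eventually stationary. Since $h$ takes values in $V$, the twist along the inverse loop is a homotopy inverse of $u$ relative to the boundary. Since the enlarged manifold deformation retracts onto $V$, the map $u$ is freely homotopic to the identity.

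We rename the enlarged manifold $V$. The folding map $DV\to V$ is an isomorphism on fundamental groups, so (3) follows from Lemma~\ref{twist:lemma}.
\end{proof}

\subsection*{Odd dimensions}
Let $n=2k-1$, so that $k\geq3$. Here our loop need not stay on one side of the hypersurface, and we will simplify the dynamics by a homotopy.

\begin{lemma}\label{cells:lemma}
Let $(Y,Z)$ be a pair of finite connected complexes such that all cells outside $Z$ have dimension at least $k$. Suppose that $H_r(\widetilde Y,\widetilde Z)=0$ for $r>k$, and that $H_k(\widetilde Y)\to H_k(\widetilde Y,\widetilde Z)$ is zero. Then every $f\colon Y\to Y$ with $f|_Z=\id$ is a homotopy equivalence, and is homotopic to an eventually stationary map.
\end{lemma}
\begin{proof}
We have $\pi_1(Z)=\pi_1(Y)$, and we use the lift of $f$ which fixes $\widetilde Z$. Since $H_k(\widetilde Y,\widetilde Z)$ injects into $H_{k-1}(\widetilde Z)$, this lift acts trivially on $H_*(\widetilde Y,\widetilde Z)$. By the five lemma and Whitehead's theorem, $f$ is a homotopy equivalence.

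Let $Y_r$ be the union of $Z$ and the $r$-skeleton. Call $f$ \emph{standard} on an $r$-cell with characteristic map $\chi\colon D^r\to Y$ if
\[
f(\chi(x))=\chi(2x)\ \text{ for }|x|\leq1/2\, ,\qquad f(\chi(x))\in Y_{r-1}\ \text{ for }|x|\geq1/2\ .
\]
In this case the centre of the cell is fixed, and every other point of the cell eventually enters $Y_{r-1}$. It thus suffices to make $f$ standard on all cells outside $Z$.

Suppose inductively that $f$ is cellular, and standard on the cells of $Y_{r-1}\setminus Z$. Then $f$ induces the identity on $C_{r-1}(Y,Z)$, so $f_*(e)-e$ is a relative cycle for every $r$-cell $e$. It is a relative boundary: for $r>k$ because the homology vanishes, and for $r=k$ because $f$ acts trivially on homology. By the Hurewicz theorem,
\[
\pi_r(\widetilde Y,\widetilde Y_{r-1})=C_r(Y,Z)/\partial C_{r+1}(Y,Z)\ ,
\]
so $f\circ\chi$ and $\chi$ are homotopic as maps $(D^r,S^{r-1})\to(Y,Y_{r-1})$. Placing the track of the boundary in the annulus $|x|\geq1/2$, we deform $f\circ\chi$ relative to $S^{r-1}$ into standard form. We extend these homotopies to $Y$ and make the result cellular relative to $Y_r$. This completes the inductive step.
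\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero:thm} for $n=2k-1$]
Let $K$ be the $(k-1)$-skeleton of $N$. Let $Y$ be obtained from $K$ by attaching the $k$-cells of $X$ along twice their attaching maps, and let $q\colon Y\to X$ be the identity on $K$ and of degree $2$ on each $k$-cell. The lift of $q$ to the universal coverings is a rational homology equivalence. Hence $Y$ satisfies condition (1) of Proposition~\ref{loop:prop}, and $q_*\colon\pi_kY\to\pi_kX$ is a rational isomorphism.

\emph{The manifold.} Take two parallel copies of each $k$-handle of $W_0$, slide the first over the second, and discard the second. We obtain a thickening $W_1\subseteq W_0$ of $Y$ with $\lambda(W_1)=[4\ell]$. Since $\lambda(W_0)$ is $T$-invariant,
\[
\ell-T\ell\in\delta C^{k-1}\otimes_\Gamma C^k+C^k\otimes_\Gamma\delta C^{k-1}\ .
\]
The top coboundary of $Y$ is $2\delta$, so $[2\ell-2T\ell]=0$ for $Y$, and $\lambda(W_1)=[2\ell+2T\ell]$. Lemma~\ref{finger:lemma} then gives a thickening $W$ of $Y$ with $\lambda(W)=0$. Set $M=\partial W$, and let $c$ be the composition $M\subseteq W\simeq Y\to X$. As $k\geq3$, the map $c$ is an isomorphism on fundamental groups.

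The only obstruction to deforming $W$ into $M$ lies in the image of $H^k(W,M;A)\to H^k(W;A)$, for $A=\pi_k(W,M)$. By duality this is the map \eqref{form:eq}, which vanishes. Hence the equivalence $Y\to W$ is homotopic to a map $j\colon Y\to M$, and $c\circ j\simeq q$. Since $2\dim K<n$, we may assume that $j$ embeds (a subdivision of) $K$ as a subcomplex of a triangulation of $M$.

Let $Z\subseteq M\setminus K$ be the union of the cells dual to the simplices not in $K$. The remaining dual cells have dimension at least $k$, and
\[
H_r(\widetilde M,\widetilde Z)\cong H^{n-r}(K;\Lambda)\ .
\]
By Poincar\'e duality, $H^s(N;\Lambda)=0$ for $s\leq n$. So the displayed groups vanish for $r>k$. Moreover, $H_k(\widetilde M)\to H_k(\widetilde M,\widetilde Z)$ is dual to the restriction $H^{k-1}(M;\Lambda)\to H^{k-1}(K;\Lambda)$. Via $j$, this restriction factors through
\[
H^{k-1}(Y;\Lambda)=\ker(2\delta)/\operatorname{im}\delta=H^{k-1}(N;\Lambda)=0\ .
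\]
Thus Lemma~\ref{cells:lemma} applies to $(M,Z)$.

\emph{The map.} Let $U$ be a regular neighbourhood of $K$ disjoint from $Z$, let $S=\partial U$, and let $i\colon S\to K\subseteq Y$ be the projection. Since $K$ has codimension $k$, the map $S\to K$ is $(k-1)$-connected. Hence $H_{k-1}(S;A)\to H_{k-1}(N;A)$ is onto for every module $A$. By \eqref{cyclic:eq}, and since $q_*$ is a rational isomorphism on $\pi_k$, there is $\phi\in H^{k-1}(S;\pi_kY)$ such that $\phi\cap[S]$ has non-zero image in $H_{k-1}(N;\pi_kX)$. Proposition~\ref{loop:prop}(1) and Lemma~\ref{degree:lemma} give a loop $h$ at $i$ with $\deg(q\circ h)\neq0$.

The map $j\circ i$ is homotopic to the inclusion of $S$ in $M$, so $j\circ h$ is freely homotopic to a loop $h'$ at this inclusion. Let $f$ be the twist along $h'$, supported in a collar of $S$ disjoint from $Z$. It has degree one, because $h'$ factors up to homotopy through the $k$-dimensional complex $Y$. By Lemma~\ref{cells:lemma}, $f$ is a homotopy equivalence and is homotopic to an eventually stationary map. Finally, $\FV(f)=|\deg(q\circ h)|\cdot\|N\|$ by Lemma~\ref{twist:lemma}.
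\end{proof}

\section{Diffeomorphisms with bounded entropy}\label{diffeo:sec}
Let $Q$ be a closed hyperbolic rational homology $3$-sphere, such as the Seifert--Weber space. In this section we take
\[
N=Q\times Q\times Q\, ,\qquad G=\pi_1(Q)\, ,\qquad\Gamma=G^3\, ,\qquad\Lambda=\Z\Gamma\ .
\]
Then $n=8$, $k=4$, and $\|N\|\geq\|Q\|^3>0$ by \cite{Gromov}.

\subsection*{Multiples of a surgery obstruction}
We use the following results on the surgery groups $L_d$.

\begin{enumerate}
\item[(a)] If $\Pi$ is the fundamental group of a closed non-positively curved manifold, then $\mathrm{Wh}(\Pi)=0$, and assembly gives an isomorphism $\bigoplus_{j\in\Z}H_{d+4j}(\Pi;\Q)\cong L_d(\Z\Pi)\otimes\Q$ \cite{FJ,BL}. In particular we may ignore Whitehead torsion.
\item[(b)] For a closed $d$-manifold $P$ with a map to $B\Pi$, let $\omega(P)\in L_d(\Z\Pi)$ be the product of its symmetric signature with the form $E_8$. It is represented by a quadratic Poincar\'e structure on the sum of eight copies of the chain complex of $P$ over $\Z\Pi$. The map $\omega$ is a homomorphism on the oriented bordism group of $B\Pi$, and $\omega(P)\otimes\omega(P')=8\,\omega(P\times P')$ \cite{Ran1,Ran2}. Under (a), the degree-$d$ component of $\omega(P)$ is the image of $[P]$ \cite{Ran3}.
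\item[(c)] Elements of even surgery groups are represented by non-singular quadratic forms, and elements of odd ones by isometries of hyperbolic forms \cite{Wall}. The product of the class of an isometry $A$ of $H$ with the class of a form $R$ is, up to a universal sign, the class of the isometry $A\otimes\id$ of $H\otimes R$ \cite[Section 8]{Ran1}.
\end{enumerate}

Let $H_g$ be the standard hyperbolic $(+1)$-quadratic form on $\Lambda^{2g}$.

\begin{prop}\label{cheap:prop}
For every $\theta\in L_9(\Lambda)$ there exist $g\in\mathbb N$ and $A_0\in\mathrm{GL}_{2g}(\Lambda)$ with the following property. For infinitely many $m>0$, the class $m\theta$ is represented by an isometry $B_m$ of $H_g$ which is conjugate to $A_0$ by a product of elementary matrices.
\end{prop}
\begin{proof}
By \cite{Agol}, $Q$ has a finite covering $Q_1$, of degree $e$ say, which fibres over the circle. Let $Q_j$ be the $j$-fold cyclic covering of $Q_1$. In dimension $3$ oriented bordism agrees with homology, so
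\[
\omega(Q_j\times Q)=ej\cdot\omega(Q\times Q)\in L_6(\Z[G\times G])\ .
\]
The rational homology of $N$ is concentrated in degrees $0,3,6,9$. By (a) and (b), $L_9(\Lambda)\otimes\Q$ is spanned by $\omega(N)$. So there are integers $a>0$ and $b$ with $a\theta=8eb\cdot\omega(N)$ in $L_9(\Lambda)$, and
\begin{equation}\label{product:eq}
aj\,\theta=(b\,\omega(Q))\otimes\omega(Q_j\times Q)\qquad\text{for all }j\geq1\ .
\end{equation}

The manifolds $Q_j$ are mapping tori of one surface, so they are homotopy equivalent to complexes with a bounded number of cells. Hence $\omega(Q_j\times Q)$ is represented by a free quadratic Poincar\'e complex of bounded total rank. Algebraic surgery below the middle dimension \cite[Section 4]{Ran1} multiplies this rank by at most three. It yields a free complex $C'$ which is chain equivalent to a projective module $R_j$ in the middle degree, and a non-singular form on $R_j$ representing $\omega(Q_j\times Q)$. We have $R_j\oplus C'_{\mathrm{even}}\cong C'_{\mathrm{odd}}$. After adding a hyperbolic form of bounded rank, we may therefore assume that $R_j$ is free of bounded rank. We pass to a subsequence on which this rank is a constant $r$.

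Represent $\pm b\,\omega(Q)\in L_3(\Z G)$ by an isometry $A$ of a hyperbolic form $H$ of rank $2s$. For the right choice of sign, (c) and \eqref{product:eq} show that $aj\,\theta$ is represented by the isometry $A\otimes\id$ of $H\otimes R_j$. Tensoring the two standard Lagrangians of $H$ with $R_j$ gives complementary free Lagrangians, so $H\otimes R_j\cong H_{sr}$ for every $j$.

In a tensor product basis, the matrix of $A\otimes\id$ is $A^{\oplus r}$, which does not depend on $j$. In a hyperbolic basis it is $U_jA^{\oplus r}U_j^{-1}$ for some $U_j\in\mathrm{GL}_{2sr}(\Lambda)$. Set
\[
g=2sr\, ,\qquad A_0=A^{\oplus r}\oplus I\, ,\qquad B_{aj}=(U_jA^{\oplus r}U_j^{-1})\oplus I\ .
\]
Then $B_{aj}$ is conjugate to $A_0$ by $U_j\oplus U_j^{-1}$, which is a product of elementary matrices by Whitehead's lemma.
\end{proof}

\subsection*{From twists to diffeomorphisms}
Let $V$ and $u$ be given by Proposition~\ref{even:prop}, and fix a framing of the $8$-manifold $V$. Consider framed manifolds with framed boundary $\partial V$, mapping to $V$ by the identity on the boundary. Their bordism classes relative to the boundary form a torsor over $\Omega_8^{\mathrm{fr}}(V)$. This group is finite, since $H_8(V;\Q)=0$. So two distinct powers of $u$ are bordant. Composing with a homotopy inverse, we see that a positive power of $u$ is bordant to the identity. We replace $u$ with this power, which still satisfies (1)--(3) of Proposition~\ref{even:prop}.

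The bordism is a normal cobordism from $\id_V$ to $u$, relative to the boundary. Let $\theta\in L_9(\Lambda)$ be its surgery obstruction. Stacking its compositions with $\id,u,\dots,u^{m-1}$, we get a normal cobordism from $\id_V$ to $u^m$. Its obstruction is $m\theta$, because $u$ acts trivially on $\Gamma$.

Let $V^-\subseteq\operatorname{int}V$ be the union of the handles of index at most $3$. Let $V_g=V\#g(S^4\times S^4)$, where the sum is taken along a disc $D$ in the interior of a boundary collar, and let $p\colon V_g\to V$ collapse the new summand onto $D$. The manifold $V_g$ is parallelizable, and it is obtained from $V$ by adding $2g$ handles of index $4$. Thus
\begin{equation}\label{split:eq}
H_4(V_g,V^-;\Lambda)=H_4(V,V^-;\Lambda)\oplus H_g\, ,\qquad H_g=\ker p_*\ .
\end{equation}

\begin{prop}\label{realize:prop}
Let $B$ be an isometry of $H_g$ representing $m\theta$. There is a diffeomorphism $\psi$ of $V_g$, equal to the identity near $V^-\cup\partial V_g$, such that:
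\begin{enumerate}
\item $p\circ\psi\simeq u^m\circ p$ relative to the boundary;
\item in \eqref{split:eq}, $\psi_*$ preserves $H_g$, acts on it by $B$, and acts trivially on the quotient by $H_g$.
\end{enumerate}
\end{prop}
\begin{proof}
We follow Wall's realization of odd-dimensional obstructions \cite[Theorem 6.5]{Wall}. Let $e_i,e_i'$ be the standard basis of $H_g$. By the Whitney trick, the classes $Be_i,Be_i'$ are represented by framed embedded spheres with the standard pattern of intersections. This gives a second decomposition
\[
V_g=V'\#g(S^4\times S^4)\ ,
\]
whose standard basis is $Be_i,Be_i'$. Let $p'\colon V_g\to V'$ collapse its second summand onto a disc $D'$. Surgery on the spheres $Be_i$ turns $p$ into a homotopy equivalence $v\colon V'\to V$, and $\id_V$ is normally cobordant to $v$ with obstruction $[B]=m\theta$. The trace of the surgery is homotopy equivalent to the wedge of $V'$ and the spheres $Be_i'$, on which $p$ is null-homotopic. Hence $p\simeq v\circ p'$ relative to the boundary.

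Now $v$ and $u^m$ are normally cobordant with zero obstruction. By surgery and the $s$-cobordism theorem, there is a diffeomorphism $\rho\colon V\to V'$, equal to the identity near the boundary, such that $v\circ\rho\simeq u^m$ relative to the boundary. After an isotopy, $\rho$ identifies $D$ with $D'$, respecting their parametrizations and their paths to a basepoint in $\partial V$. Then $\psi=\rho\#\id$ is a diffeomorphism of $V_g$ acting on $H_g$ by $B$, and
\[
p\circ\psi\simeq v\circ p'\circ\psi=v\circ\rho\circ p\simeq u^m\circ p\ .
\]

It remains to adjust $\psi$ on $V^-$, by isotopies supported in the interior. The spines of $V^-$ and $V_g$ have dimensions $3$ and $4$. By general position, $V^-$ can be isotoped off the spine of $V_g$, hence into a boundary collar on which $\psi=\id$. So $\psi|_{V^-}$ is isotopic to the inclusion, and we may assume that $\psi|_{V^-}=\id$.

As $u\simeq\id$, there is a free homotopy from $p\circ\psi$ to $p$. It restricts to a closed path $\gamma$ of maps $V^-\to V$, based at the inclusion. Since $p$ is $4$-connected, $\gamma$ lifts up to homotopy to a closed path of maps $V^-\to V_g$. Using a parallelization of $V_g$ and the Smale--Hirsch theorem, we deform the lift into a closed path of immersions. Since $3+3+1<8$, we may assume that they all embed the spine of $V^-$. Shrinking $V^-$ towards its spine, we get a closed path of embeddings, which we extend to an ambient isotopy $\chi_t$ with $\chi_0=\id$.

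The resulting homotopy from $p\circ\chi_1\circ\psi$ to $p$ restricts on $V^-$ to the null-homotopic path $\gamma^{-1}\gamma$. So, after replacing $\psi$ with $\chi_1\circ\psi$, we have $p\circ\psi\simeq p$ relative to $V^-$, and this gives the last assertion of (2). (The lift of $\psi$ which is the identity over $\partial V_g$ is also the identity over $V^-$, because $\Gamma$ has trivial centre.) By uniqueness of collars we may assume that $\psi$ is the identity near $V^-$.
\end{proof}

\subsection*{Bounding the entropy}
For a matrix $J$ over $\Lambda$, let $|J|$ be the integer matrix of the $\ell^1$-norms of its entries, and let $\spr|J|$ be the spectral radius of $|J|$. The next lemma is a special case of the fitting procedure of Smale, Shub and Sullivan, with coefficients in the group ring (see \cite{SS}, and \cite{WW} for a recent account). We include the argument.

\begin{lemma}\label{fitting:lemma}
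Let $\psi$ be a diffeomorphism of $V_g$ which is the identity near $V^-\cup\partial V_g$. Let $J$ be its matrix on $H_4(V_g,V^-;\Lambda)$, in the basis given by a decomposition of $(V_g,V^-)$ into $4$-handles. Then $\psi$ is isotopic, relative to a neighbourhood of $\partial V_g$, to a diffeomorphism of entropy at most $\log\max\{1,\spr|J|\}$.
\end{lemma}
\begin{proof}
The decomposition comes from a Morse function $\nu$ on the cobordism $V_g\setminus\operatorname{int}V^-$, with all critical points at one level, and from a descending gradient-like vector field. Let $D_i$ and $D_i^*$ be the descending and ascending discs. The entries of $J$ are the $\Lambda$-valued intersection numbers of the discs $\psi(D_i)$ and $D_j^*$. By the Whitney trick we may assume that these discs are transverse and that the numbers of their intersection points are the entries of $|J|$. Let $\mathcal G$ be the directed graph with a vertex for each handle and an edge from $i$ to $j$ for each point of $D_i\cap\psi^{-1}(D_j^*)$.

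Choose a region $\Omega=\nu^{-1}([s,s'])$ in the interior of the cobordism which contains the critical points and the support of $\psi$ in its interior. Cut off the vector field outside a neighbourhood of $\Omega$, let $\Phi^t$ be its flow, and set $\psi'=\psi\circ\Phi^\tau$ for large $\tau$. Since $\nu$ decreases along the flow, a recurrent point of $\psi'$ either is fixed or belongs to the compact set $\Omega_\infty$ of points whose whole orbit lies in $\Omega$. By the variational principle, it suffices to bound the entropy on $\Omega_\infty$.

Near $(D_i\cup D_i^*)\cap\Omega$ there are coordinates $(a,b)\in\mathbb R^4\times\mathbb R^4$ in which $\Phi^t(a,b)=(e^ta,e^{-t}b)$. A long flow segment in $\Omega$ starts close to some $D_i^*$ and ends close to $D_i$. So, for an orbit $(x_l)_{l\in\Z}$ in $\Omega_\infty$, each point $y_l=\Phi^\tau(x_l)$ is close to a unique point $q_l$ of some $D_i\cap\psi^{-1}(D_j^*)$, and $(q_l)$ is a bi-infinite path in $\mathcal G$.

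By transversality, near each such point $q$ the equation $\psi(a,b)=(a',b')$ can be written as $(a,b')=\Xi_q(a',b)$, where $\Xi_q$ is Lipschitz and independent of $\tau$. Writing $y_l=(a_l,b_l)$ and $\psi(y_l)=(a_l',b_l')$, we get
\[
(a_l,b_l')=\Xi_{q_l}\bigl(e^{-\tau}a_{l+1},\,e^{-\tau}b'_{l-1}\bigr)\, ,\qquad l\in\Z\ .
\]
For large $\tau$ the right-hand side contracts the supremum distance between sequences, so the path $(q_l)$ determines the orbit. Hence $\Omega_\infty$ embeds equivariantly into the edge shift of $\mathcal G$, whose entropy is at most $\log\max\{1,\spr|J|\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diffeo:thm}]
Apply Proposition~\ref{cheap:prop} to the obstruction $\theta$ of $u$, obtaining $g$, $A_0$ and isometries $B_m$ for infinitely many $m$. Let $\psi_m$ be the diffeomorphism of $V_g$ associated to $B_m$ by Proposition~\ref{realize:prop}. Elementary matrices are realized by handle slides. Hence, for a handle decomposition of $(V_g,V^-)$ which depends on $m$, the matrix $J_m$ of $\psi_m$ is block triangular with diagonal blocks $I$ and $A_0$. Thus $\spr|J_m|=\max\{1,\spr|A_0|\}$. By Lemma~\ref{fitting:lemma}, after an isotopy relative to the boundary we have
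\[
\htop(\psi_m)\leq\log\max\{1,\spr|A_0|\}\ .
\]

Let $M=V_g\cup_\partial(-V)$, a closed $8$-manifold which does not depend on $m$, and let $f_m=\psi_m\cup\id$. The entropy of $f_m$ satisfies the same bound. Let $f=u\cup\id\colon DV\to DV$. By Proposition~\ref{realize:prop}(1), the degree-one map $p\cup\id\colon M\to DV$ intertwines $f_m$ and $f^m$ up to homotopy. It thus induces a map of mapping tori which preserves fundamental classes. By Theorem~\ref{main:thm} and Proposition~\ref{even:prop},
\[
\|M\rtimes_{f_m}S^1\|\geq\|DV\rtimes_{f^m}S^1\|=\FV(f^m)=m\FV(f)\geq m\|N\|\ .
\]
This settles the case $n=8$.

For $n\geq10$, let $M'$ be a closed hyperbolic manifold of dimension $n-8$. The diffeomorphism $f_m\times\id$ of $M\times M'$ has the same entropy as $f_m$. Its mapping torus is $(M\rtimes_{f_m}S^1)\times M'$, whose simplicial volume is at least $m\|N\|\cdot\|M'\|$ by \cite{Gromov}.
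\end{proof}

\end{document}
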